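\documentclass[10pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bbn}{\mathbb{N}}
\newcommand{\bbe}{\mathbb{E}}
\newcommand{\bbp}{\mathbb{P}}
\newcommand{\cals}{\mathcal{S}}
\newcommand{\cov}{\mathrm{Cov}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\CC}{\mathrm{C}}
\newcommand{\PP}{\mathrm{P}}
\newcommand{\II}{\mathrm{I}}
\newcommand{\si}{\sigma}
\newcommand{\Si}{\Sigma}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\title{A short proof of the law of large numbers\\ for partial mean field systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chong and Kl\"uppelberg bounded the $L^2$-distance between a heterogeneous system of interacting stochastic differential equations and its partial mean field approximation by twelve rates that depend on the underlying network. We give a short proof of their theorem in its full generality and with explicit constants. The idea is to test the fluctuations of the approximating system against all weights that are dominated by the periphery matrix. Ten of the twelve rates then come from a single Gronwall inequality. Changing one line of the argument gives a variant that also applies to networks in which every particle has a strong link.
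\end{abstract}

\section{Introduction}

The classical mean field approximation, which goes back to McKean \cite{McKean}, replaces the particle system
\[ \dd X_i(t)=\frac1{N-1}\sum_{j\ne i}\big(X_j(t)-X_i(t)\big)\,\dd t+\dd B_i(t),\quad i=1,\ldots,N, \]
by a system $\bar X$ in which each particle feels only the expected positions of the others. If the Brownian motions $B_i$ and the initial values are independent, the $L^2$-error is of order $N^{-1/2}$. The standard proof (Theorem~1.4 of Sznitman \cite{Sznitman}) has two steps. A stability estimate reduces the error to the size of an average of the fluctuations $\xi_j=\bar X_j-\bbe[\bar X_j]$, and this average is small because the $\xi_j$ are independent.

Unequal interaction weights have been studied for random graphs \cite{BBW}, for graphons \cite{BCW} and for general interaction matrices \cite{JPS,LYZ}. In these works the approximating particles are still independent. In the \emph{partial mean field system} of Chong and Kl\"uppelberg \cite{CK} they are not: only the weak links are averaged, the strong links are kept, and the driving noises may be correlated. The first main result of that paper, its Theorem~3.1, is a law of large numbers with an error bound made of twelve rates. This theorem is our subject. We do not discuss the large deviation principle that is also established in \cite{CK}.

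The difficulty lies in the second step. A weighted sum $\sum_j p_j\xi_j$ satisfies no closed equation, because the self-interaction of particle $j$ multiplies $p_j$ by a factor that depends on $j$ and on time. The proof in \cite{CK}, which is the only one we know of, therefore expands each $\xi_j$ into five series of iterated integrals. It then multiplies the series for different particles and estimates the resulting covariances at pairs of times. This is done for the drift, and a parallel computation for the volatility is left to the reader.

We avoid all of this by estimating every sum $\sum_j p_j\xi_j$ with $|p_j|\le W_j$ at once, where $W$ is a given weight. Up to a constant, this family of sums is mapped into itself by the self-interaction. Its supremum therefore satisfies an ordinary Gronwall inequality, whose inhomogeneous terms are precisely the rates of \cite{CK}. Drift and volatility correspond to two choices of $W$.

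The rates, and the separation of the diagonal of the core matrix from its other entries, are due to \cite{CK}. Our stability estimate is the usual Picard iteration. The supremum over dominated weights is a weak $\ell^1$-norm, familiar from the theory of unconditionally convergent series (Chapters~1 and~2 of \cite{DJT}). Suprema over sign vectors have also been used for particle systems on graphs, in order to compare adjacency matrices \cite{Coppini}. What we add is the observation that this norm closes the fluctuation estimate.

Section~\ref{Sect2} recalls the model. Section~\ref{Sect3} states the law of large numbers (Theorem~\ref{LLN}) and a variant of it (Proposition~\ref{variant}). The proofs, which use no result from \cite{CK}, are in Section~\ref{Sect4}.

\section{The model}\label{Sect2}

We fix a time horizon $T$ and omit it from the notation. Vectors and matrices are indexed by $\bbn$. Absolute values, inequalities, expectations and suprema over time act entrywise. We also use the following symbols.
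\begin{center}
\begin{tabular}{p{2.2cm}p{12cm}}
$A'$, $A^\times$ & the transpose of $A$, and $A$ with its diagonal replaced by zeros;\\
$|A|_\infty$, $|A|_\dd$ & $\sup_i\sum_j|A_{ij}|$ and $\sup_i|A_{ii}|$;\\
$[C]_W$ & $\sup_i\big(\sum_{j,k}W_{ij}|C_{jk}|W_{ik}\big)^{1/2}$ for matrices $C$ and $W\geq0$;\\
$x.y$ & the vector with entries $x_iy_i$;\\
$\|Z\|$ & $\sup_i\bbe[Z_i^2]^{1/2}$ for a random vector $Z$;\\
$Z^\ast(t)$, $Z_-(t)$ & $\sup_{s\le t}|Z(s)|$ and $Z(t-)$ for a process $Z$;\\
$\cals$ & the Banach space of adapted processes $Z$ on $[0,T]$ with c\`adl\`ag coordinates and finite norm $\|Z^\ast(T)\|$.
\end{tabular}
\end{center}
If $|A|_\infty$ and $\|Z\|$ are finite, the series in $AZ$ converge absolutely in $L^2$, and $\|AZ\|\le|A|_\infty\|Z\|$. Both $\|\bbe[Z]\|$ and $\|Z-\bbe[Z]\|$ are at most $\|Z\|$.

On a filtered probability space satisfying the usual conditions, the \emph{interacting particle system} (IPS) of \cite{CK} is
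\begin{equation}\label{IPS}
\dd X=aX\,\dd t+(\si X_-).\dd L+fb\,\dd t+\rho\,\dd M,
\end{equation}
with an $\mathcal F(0)$-measurable initial value $X(0)$. Each of the matrices $a,\si,f,\rho$ is the sum of a \emph{core} part and a \emph{periphery} part, for instance $a=a^\CC+a^\PP$. For $\diamond\in\{\CC,\PP\}$ the assumptions are as follows.
\begin{itemize}
\item The functions $a^\diamond,\si^\diamond,f^\diamond$ are deterministic and measurable, and $\rho^\diamond$ is predictable. The matrices $A^\diamond:=\sup_{t\le T}|a^\diamond(t)|$ and $\Si^\diamond:=\sup_{t\le T}|\si^\diamond(t)|$ have finite entries.
\item $L$ is a L\'evy process relative to the filtration, with mean zero and square-integrable coordinates.
\item $b$ is progressively measurable. The coordinates of $M$ are square-integrable martingales, and $\dd\langle M_j,M_k\rangle=c_{jk}\,\dd t$ for a progressively measurable $c$.
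\end{itemize}
No independence is assumed among $X(0)$, $L$, $b$ and $M$, or among their coordinates, beyond what these conditions imply. The \emph{partial mean field system} (PMFS) starts from $\bar X(0)=X(0)$ and is given by
\begin{equation}\label{PMFS}
\dd\bar X=\big(a^\CC\bar X+a^\PP\bbe[\bar X]\big)\,\dd t+\big(\si^\CC\bar X_-+\si^\PP\bbe[\bar X]\big).\dd L+\big(f^\CC b+f^\PP\bbe[b]\big)\,\dd t+\rho^\CC\,\dd M.
\end{equation}

Solutions are sought in $\cals$. A growth condition of this kind is implicit in \cite{CK}, and uniqueness fails without one. Indeed, the system $\dd X_i=X_{i+1}\,\dd t$, $X(0)=0$, is solved both by zero and by the successive derivatives of $\ee^{-1/t}$.

\section{Law of large numbers}\label{Sect3}

The size of the coefficients is measured by
\begin{equation}\label{finnum}
\begin{gathered}
v_a:=|A^\CC+A^\PP|_\infty,\qquad v_{a,\dd}:=|A^\CC|_\dd,\qquad v_\si:=|\Si^\CC+\Si^\PP|_\infty,\qquad v_L:=\|L(1)\|,\\
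v_X:=\|X(0)\|,\qquad v_b:=\sup_{t\le T}\|b(t)\|,\qquad v_f:=\sup_{t\le T}\big|\,|f^\CC(t)|+|f^\PP(t)|\,\big|_\infty,\\
v_{\rho,M}:=\sup_i\sup_{t\le T}\Big(\sum_{\diamond\in\{\CC,\PP\}}\sum_{j,k}\big|\bbe[\rho^\diamond_{ij}(t)c_{jk}(t)\rho^\diamond_{ik}(t)]\big|\Big)^{1/2}.
\end{gathered}
\end{equation}
Put $F(s,t):=f^\CC(s)\cov[b(s),b(t)]f^\CC(t)'$ and $Q^\diamond(t):=\bbe[\rho^\diamond(t)c(t)\rho^\diamond(t)']$. We check in Section~\ref{Sect4} that the series defining $Q^\diamond(t)$ converge outside a null set of times, which we ignore in suprema. The twelve rates of \cite{CK} are
\begin{align*}
r_1&:=[\cov[X(0)]]_{A^\PP}, & r_2&:=[\cov[X(0)]]_{\Si^\PP},\\
r_3&:=[\cov[L(1)]]_{A^\PP}, & r_4&:=[\cov[L(1)]]_{\Si^\PP},\\
r_5&:=\sup_{t\le T}\big|f^\PP(t)\cov[b(t)]f^\PP(t)'\big|_\dd^{1/2}, & r_6&:=\sup_{t\le T}|Q^\PP(t)|_\dd^{1/2},\\
r_7&:=|A^\PP(A^\CC)^\times|_\infty, & r_8&:=|\Si^\PP(A^\CC)^\times|_\infty,\\
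r_9&:=\sup_{s,t\le T}[F(s,t)]_{A^\PP}, & r_{10}&:=\sup_{s,t\le T}[F(s,t)]_{\Si^\PP},\\
r_{11}&:=\sup_{t\le T}[Q^\CC(t)]_{A^\PP}, & r_{12}&:=\sup_{t\le T}[Q^\CC(t)]_{\Si^\PP}.
\end{align*}

\begin{Theorem}[Theorem~3.1 of \cite{CK}]\label{LLN}
Suppose that the numbers in \eqref{finnum} are finite. Then the IPS and the PMFS have pathwise unique solutions $X,\bar X\in\cals$, and
\begin{equation}\label{bound}
\|(X-\bar X)^\ast(T)\|\le K\sum_{\iota=1}^{12}K_\iota r_\iota,
\end{equation}
where $K,K_1,\ldots,K_{12}$ depend only on $T$ and the numbers in \eqref{finnum}.
\end{Theorem}

\begin{Remark}\label{constants}
With $\kappa:=T^{1/2}v_a+2v_Lv_\si$, one may take
\[ K:=\sqrt2\,\ee^{\kappa^2T},\qquad V:=K\big(v_X+Tv_fv_b+2T^{1/2}v_{\rho,M}\big),\qquad E:=\ee^{Tv_{a,\dd}}, \]
and
\begin{align*}
K_1&=ET, & K_2&=2v_LET^{1/2}, & K_3&=v_\si VK_{11}, & K_4&=v_\si VK_{12},\\
K_5&=T, & K_6&=2T^{1/2}, & K_7&=VK_9, & K_8&=VK_{10},\\
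K_9&=\tfrac12ET^2, & K_{10}&=\tfrac2{\sqrt3}v_LET^{3/2}, & K_{11}&=\tfrac23ET^{3/2}, & K_{12}&=\sqrt2v_LET.
\end{align*}
These agree with Remark~3.2 of \cite{CK}, except that the factor $T$ in the exponent of $E$ and the factor $T^{3/2}$ in $K_8$ are missing there, apparently by misprint. Our proof also shows that the suprema in $r_9$ and $r_{10}$ can be restricted to $s=t$.
\end{Remark}

The rates $r_7$ and $r_8$ involve no cancellation, and they need not be small when many particles have core links. They can be removed at the price of enlarging the weights in the other rates.

\begin{Proposition}\label{variant}
Under the hypotheses of Theorem~\ref{LLN}, let $\lambda>|A^\CC|_\infty$ and $R:=\sum_{n\ge0}(A^\CC/\lambda)^n$. Then \eqref{bound} remains true without the terms $\iota=7,8$, provided that $E$ is replaced by $\ee^{\lambda T}$ and that $A^\PP,\Si^\PP$ are replaced by $A^\PP R,\Si^\PP R$ in the rates.
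\end{Proposition}

\begin{Example}
Place $N\ge2$ particles on a cycle. Let $a^\CC_{ij}=1$ if $j=i+1$ modulo $N$, let $a^\CC_{ij}=0$ otherwise, and let $a^\PP_{ij}=1/N$ for all $i,j\le N$. Take $\rho^\CC=\II$ and independent standard Brownian motions $M_i$, and set all other data to zero. Then $r_7=1$, so \eqref{bound} does not show convergence as $N\to\infty$. With $\lambda=2$, however, $A^\PP R=2A^\PP$. The only non-zero rate in Proposition~\ref{variant} is then $[\II]_{2A^\PP}=2/\sqrt N$, and the error is $O(N^{-1/2})$.
\end{Example}

\section{Proofs}\label{Sect4}

From stochastic calculus we need only Doob's $L^2$-inequality and the isometry for square-integrable stochastic integrals \cite{Protter}. Recall that $\langle L_j,L_k\rangle(t)=t\,\cov[L_j(1),L_k(1)]$. For progressively measurable $u$ and predictable $h$, write
\[ J(u,h)(t):=\int_0^tu(s)\,\dd s+\int_0^th(s).\dd L(s). \]
These two facts and Minkowski's inequality give
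\begin{equation}\label{J}
\|J(u,h)^\ast(t)\|\le\int_0^t\|u(s)\|\,\dd s+2v_L\Big(\int_0^t\|h(s)\|^2\,\dd s\Big)^{1/2}.
\end{equation}
They also show that $N^\diamond:=\int_0^\cdot\rho^\diamond\,\dd M$ is a well-defined martingale in $\cals$ with
\begin{equation}\label{N}
\cov[N^\diamond(t)]=\int_0^tQ^\diamond(s)\,\dd s,\qquad \|(N^\diamond)^\ast(T)\|\le2T^{1/2}\sup_{t\le T}|Q^\diamond(t)|_\dd^{1/2}\le2T^{1/2}v_{\rho,M}.
\end{equation}
To see this, note that for almost every $t$ the form $(x,y)\mapsto\bbe[xc(t)y']$ is positive semidefinite. By the definition of $v_{\rho,M}$, the truncations of a row of $\rho^\diamond(t)$ are Cauchy for this form and have norm at most $v_{\rho,M}$. So the entries of $Q^\diamond(t)$ exist as bounded limits of square partial sums. By the isometry and dominated convergence, the sums $\sum_{j\le n}\int\rho^\diamond_{ij}\,\dd M_j$ converge in $L^2$ and \eqref{N} holds.

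Now define, for $Z\in\cals$,
\begin{align*}
\Phi Z&:=J(aZ,\si Z_-), & H&:=X(0)+\int_0^\cdot fb\,\dd s+N^\CC+N^\PP,\\
\bar\Phi Z&:=J\big(a^\CC Z+a^\PP\bbe[Z],\,\si^\CC Z_-+\si^\PP\bbe[Z]\big), & \bar H&:=X(0)+\int_0^\cdot\big(f^\CC b+f^\PP\bbe[b]\big)\,\dd s+N^\CC.
\end{align*}
Then $H,\bar H\in\cals$, and the IPS and the PMFS read $(\II-\Phi)X=H$ and $(\II-\bar\Phi)\bar X=\bar H$. Our first lemma provides existence, uniqueness, a moment bound and stability together.

\begin{Lemma}\label{inverse}
The operators $\II-\Phi$ and $\II-\bar\Phi$ are invertible on $\cals$, and their inverses have norm at most $K$. In particular, the IPS and the PMFS have unique solutions in $\cals$, and $\|\bar X^\ast(T)\|\le V$.
\end{Lemma}

\begin{proof}
Let $\Psi$ be $\Phi$ or $\bar\Phi$. At time $s$, the two integrands in $\Psi Z$ have norms at most $v_a\|Z^\ast(s)\|$ and $v_\si\|Z^\ast(s)\|$. By \eqref{J} and the Cauchy--Schwarz inequality,
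\[ \|(\Psi Z)^\ast(t)\|^2\le\kappa^2\int_0^t\|Z^\ast(s)\|^2\,\dd s. \]
By induction, $\Psi^n$ has norm at most $((\kappa^2T)^n/n!)^{1/2}$. Hence $\sum_{n\ge0}\Psi^n$ converges and is the inverse of $\II-\Psi$. By the Cauchy--Schwarz inequality, its norm is at most
\[ \Big(\sum_{n\ge0}2^{-n}\Big)^{1/2}\Big(\sum_{n\ge0}\frac{(2\kappa^2T)^n}{n!}\Big)^{1/2}=K. \]
Finally, $\|\bar H^\ast(T)\|\le v_X+Tv_fv_b+2T^{1/2}v_{\rho,M}=V/K$ by \eqref{N}.
\end{proof}

We come to the main step. For a matrix $W\ge0$ with $|W|_\infty<\infty$ and a random vector $Z$ with $\|Z\|<\infty$, define the seminorm
\[ \|Z\|_W:=\sup\big\{\|pZ\|\colon p\text{ a deterministic matrix with }|p|\le W\big\}. \]
It has two properties:
\begin{align}
\|Z\|_W&\le[\cov[Z]]_W\quad\text{if }\bbe[Z]=0,\label{P1}\\
\|a^\CC(s)Z\|_W&\le v_{a,\dd}\|Z\|_W+|W(A^\CC)^\times|_\infty\|Z\|.\label{P2}
\end{align}
The first holds because $\bbe[(pZ)_i^2]=\sum_{j,k}p_{ij}\cov[Z_j,Z_k]p_{ik}$. For the second, let $D$ be the diagonal part of $a^\CC(s)$. Then $pa^\CC(s)=pD+pa^\CC(s)^\times$, where $|pD|\le v_{a,\dd}W$ and $|pa^\CC(s)^\times|\le W(A^\CC)^\times$.

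\begin{Lemma}\label{fluct}
Let $\xi:=\bar X-\bbe[\bar X]$. For every $W$ as above and every $t\le T$ we have $\|\xi(t)\|_W\le Eg_W(t)$, where
\begin{align*}
g_W(t):=[\cov[X(0)]]_W&+t^{1/2}\Big(v_\si V[\cov[L(1)]]_W+\sup_{s\le T}[Q^\CC(s)]_W\Big)\\
&+t\Big(V|W(A^\CC)^\times|_\infty+\sup_{s\le T}[F(s,s)]_W\Big).
\end{align*}
\end{Lemma}

\begin{proof}
Put $h:=\si^\CC\bar X_-+\si^\PP\bbe[\bar X]$. Lemma~\ref{inverse} gives $\|h(s)\|\le v_\si V$ and $\|\xi(s)\|\le V$. Subtracting from \eqref{PMFS} its expectation, we obtain
\[ \xi(t)=\xi(0)+\int_0^th.\dd L+N^\CC(t)+\int_0^tf^\CC(b-\bbe[b])\,\dd s+\int_0^ta^\CC\xi\,\dd s. \]
The first three terms are centered, and their covariance matrices are bounded entrywise in absolute value by
\[ |\cov[X(0)]|,\qquad t\,v_\si^2V^2|\cov[L(1)]|,\qquad \int_0^t|Q^\CC(s)|\,\dd s, \]
by the isometry and \eqref{N}. The integrand of the fourth term is centered with covariance matrix $F(s,s)$. We apply \eqref{P1} to these four vectors and \eqref{P2} to the last integrand. The function $\varphi(t):=\sup_{s\le t}\|\xi(s)\|_W$ is nondecreasing and bounded by $|W|_\infty V$, and $g_W$ is nondecreasing. Minkowski's inequality therefore yields
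\[ \varphi(t)\le g_W(t)+v_{a,\dd}\int_0^t\varphi(s)\,\dd s, \]
and Gronwall's lemma gives $\varphi(t)\le\ee^{tv_{a,\dd}}g_W(t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{LLN}]
Existence and uniqueness are contained in Lemma~\ref{inverse}. Subtracting the two equations gives
\begin{align*}
(\II-\Phi)(X-\bar X)&=(\Phi-\bar\Phi)\bar X+H-\bar H\\
&=J\big(a^\PP\xi,\,\si^\PP(\bar X_--\bbe[\bar X])\big)+\int_0^\cdot f^\PP(b-\bbe[b])\,\dd s+N^\PP.
\end{align*}
Here $\bar X_--\bbe[\bar X]=\xi$ outside a $\dd t\otimes\bbp$-null set, because the paths are c\`adl\`ag. Since $|a^\PP(t)|\le A^\PP$ and $|\si^\PP(t)|\le\Si^\PP$, Lemma~\ref{fluct} shows that
\begin{align*}
\|a^\PP(t)\xi(t)\|&\le Eg_{A^\PP}(t)\le E\big(r_1+t^{1/2}(v_\si Vr_3+r_{11})+t(Vr_7+r_9)\big),\\
\|\si^\PP(t)\xi(t)\|&\le Eg_{\Si^\PP}(t)\le E\big(r_2+t^{1/2}(v_\si Vr_4+r_{12})+t(Vr_8+r_{10})\big).
\end{align*}
Moreover, $\|f^\PP(t)(b(t)-\bbe[b(t)])\|\le r_5$. By Lemma~\ref{inverse}, \eqref{J} and \eqref{N},
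\[ \|(X-\bar X)^\ast(T)\|\le K\bigg(E\int_0^Tg_{A^\PP}(t)\,\dd t+2v_LE\Big(\int_0^Tg_{\Si^\PP}(t)^2\,\dd t\Big)^{1/2}+Tr_5+2T^{1/2}r_6\bigg). \]
The functions $1,t^{1/2},t$ have $L^1[0,T]$-norms $T,\frac23T^{3/2},\frac12T^2$ and $L^2[0,T]$-norms $T^{1/2},T/\sqrt2,T^{3/2}/\sqrt3$. The triangle inequality now gives \eqref{bound} with the constants of Remark~\ref{constants}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{variant}]
Let $W$ be $A^\PP R$ or $\Si^\PP R$. Then $|W|_\infty<\infty$, and $W$ dominates $A^\PP$ or $\Si^\PP$, respectively. From $RA^\CC=\lambda(R-\II)$ we get $WA^\CC\le\lambda W$. Thus $|p|\le W$ implies $|pa^\CC(s)|\le\lambda W$, and so
\[ \|a^\CC(s)Z\|_W\le\lambda\|Z\|_W. \]
Using this in place of \eqref{P2}, we obtain Lemma~\ref{fluct} with $\ee^{\lambda T}$ in place of $E$ and without the term $V|W(A^\CC)^\times|_\infty$ in $g_W$. The proof of Theorem~\ref{LLN} then applies with these two choices of $W$.
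\end{proof}

\end{document}
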